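\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}

\title{Homological obstructions to embedding rational homology\\ 3-spheres exist exactly for the noncyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational homology $3$-sphere that embeds in a homology $4$-sphere has $H_1\cong G\oplus G$ and a hyperbolic linking form. Freedman--Krushkal and Niu found a further homological obstruction for $G=(\Z/p)^3$, $p$ an odd prime. We show that a further obstruction depending only on the homology type of the manifold exists if and only if $G$ is not cyclic. This covers the prime $2$, arbitrary exponents, and $H_1\cong(\Z/p)^4$. For every noncyclic $G$, our examples can be chosen to agree with a submanifold of $S^4$ to any prescribed nilpotent order. We also identify the triple torsion linking form with a cup product for every exponent, and determine the groups of odd order for which triple cup products give an obstruction.
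\end{abstract}

\section{Introduction}

Unless stated otherwise, $3$-manifolds are closed, connected and oriented, and embeddings are locally flat. Let $G$ be a finite abelian group. A rational homology $3$-sphere $M$ has \emph{type $G$} if $H_1(M)\cong G\oplus G$ and its linking form $\lambda$ is hyperbolic, meaning that $H_1(M)$ is a direct sum of two isotropic subgroups. By Hantzsche's theorem \cite{H}, a rational homology sphere that embeds in an integral homology $4$-sphere has type $G$ for some $G$.

Call $3$-manifolds $M,M'$ \emph{homology equivalent} if there are maps $M\to W\leftarrow M'$ to a CW complex that induce isomorphisms on integral homology. Homotopy equivalent manifolds and homology cobordant manifolds are examples. Call $M$ \emph{obstructed} if no $3$-manifold homology equivalent to $M$ embeds in an integral homology $4$-sphere. Call $M$ \emph{$p$-obstructed} if none embeds even in a $\Z/p$-homology $4$-sphere.

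\paragraph{Previous results.}
Freedman and Krushkal \cite{FK} defined a triple torsion linking form $\lambda_3$, proved that it vanishes on both Hantzsche summands of an embedded manifold, and found a non-embeddable manifold of type $(\Z/3)^3$. Stees \cite{S} extended the vanishing theorem to boundaries of rational homology balls with $H_2=0$. Niu \cite{N} identified $\lambda_3$ with the mod $p$ triple cup product when $H_1$ has odd prime exponent $p$, and constructed non-embeddable manifolds of type $(\Z/p)^3$ for every odd prime $p$. Rank six is the least rank of $H_1$ at which that method can work. The linking form and the cup products are invariants of homology equivalence, up to sign, so these examples are obstructed in the above sense. To our knowledge, this is the best previous result.

Non-embeddable manifolds of type $G$ were known earlier, even for cyclic $G$, from the work of Gilmer and Livingston \cite{GL}. Their obstructions use Casson--Gordon signatures, which are not homotopy invariants.

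\paragraph{New results.}
We replace the family $(\Z/p)^3$, $p$ odd, by the exact list of groups.

\begin{theorem}\label{main}
An obstructed manifold of type $G$ exists if and only if $G$ is not cyclic.
\end{theorem}

Both directions hold in a stronger form. Write $\gamma_j$ for the lower central series, with $\gamma_2$ the commutator subgroup.

\begin{theorem}\label{noncyclic}
Let $p$ be any prime such that the Sylow $p$-subgroup of $G$ is not cyclic. There are manifolds $M_r$ $(r\ge0)$ of type $G$, all with the same linking form and triple cup products, with the following properties.
\begin{enumerate}
\item[(a)] $M_0$ embeds smoothly in $S^4$.
\item[(b)] $M_r$ is $p$-obstructed whenever $r$ is a positive square divisible by $|G|^{12}$.
\item[(c)] If $|G|^{4j}$ divides $r$, there is an isomorphism $\pi_1M_r/\gamma_{j+1}\cong\pi_1M_0/\gamma_{j+1}$ that matches the images of the fundamental classes in $H_3$.
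\end{enumerate}
\end{theorem}

Thus, even for one fixed noncyclic $G$, no invariant of a fixed nilpotent quotient and its fundamental class detects all obstructed manifolds. A simple explicit example with $H_1\cong(\Z/p)^4$ is given in Example~\ref{example}.

\begin{theorem}\label{cyclic}
Suppose $M$ has type $G$ with $G$ cyclic. Then there is a map $M'\to M$ inducing an isomorphism on integral homology, where $M'$ embeds smoothly in a smooth integral homology $4$-sphere.
\end{theorem}

Our last theorem describes how far triple products reach. Part (a) extends Theorem~A of \cite{N} to all exponents, by essentially Niu's argument. Part (c) answers the last question of \cite{S}.

\begin{theorem}\label{cup}
\begin{enumerate}
\item[(a)] Let $M$ be a rational homology sphere, let $t\geq1$ annihilate $H_1(M)$, and put $x^\lambda=t\lambda(x,\cdot)\in H^1(M;\Z/t)$. If $\lambda(x,y)=\lambda(x,z)=0$, then the Freedman--Krushkal form with parameter $t$ is
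$\lambda_3(x,y,z)=\frac1t\langle x^\lambda\cup y^\lambda\cup z^\lambda,[M]\rangle$.
\item[(b)] Let $|G|$ be odd. Then $G$ needs at least three generators if and only if there is an $M$ of type $G$ with the following property: for every splitting $H_1(M)=L\oplus L'$ into isotropic subgroups, some triple cup product is nonzero on the annihilator of $L$ or on that of $L'$.
\item[(c)] For every odd prime $p$ there is an $M$ of type $(\Z/p)^6$ such that $\lambda_3$, with $t=p$, is nonzero on every Lagrangian of the linking form.
\end{enumerate}
\end{theorem}

\paragraph{Method.}
As in \cite{CG,GL}, we twist coefficients by a character of order $p$, but we use linking forms in place of signatures. The mod $p$ group $H^2$ of a complementary region injects into that of $M$. In the spirit of Stallings \cite{St}, this forces certain classes on the region to lift to coefficients modulo a high power of $p$. Such lifts have zero twisted self-linking in $M$. We construct $M_r$ from $M_0$ by surgery on two knots, chosen so that this self-linking cannot vanish. The nilpotent invariants in Theorem~\ref{noncyclic}(c) are those studied in \cite{CGO}.

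\section{One side of an embedding}

Fix a prime $p$ and a manifold $M$ of type $G$. Write the Sylow $p$-subgroup of $G$ as
\[
P=\Z/m_1\oplus\dots\oplus\Z/m_n,\qquad m_1\ge\dots\ge m_n>1 .
\]
Let $H\cong P\oplus P$ be the $p$-part of $H_1(M)$, and let $V=H^1(M;\F_p)=\Hom(H,\F_p)$. Thus $\dim V=2n$. We write $H[d]$ for the subgroup killed by $d$. The letter $q$ always denotes a power of $p$ greater than $1$.

\begin{lemma}\label{side}
If $M$ is not $p$-obstructed, there is a map $f\colon M\to X$ to a path-connected space such that:
\begin{enumerate}
\item[(X1)] $f^*$ is injective on $H^1(\,\cdot\,;\F_p)$ and on $H^2(\,\cdot\,;\F_p)$;
\item[(X2)] $f_*[M]=0$ in $H_3(X;\Z)$;
\item[(X3)] $H=L\oplus L'$ for isotropic subgroups $L\cong L'\cong P$, and $A:=f^*H^1(X;\F_p)\subset V$ is the annihilator of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\to W\leftarrow M'$ be homology isomorphisms, with $M'$ embedded in a $\Z/p$-homology $4$-sphere. Then $M'$ separates it into compact oriented manifolds $X_1,X_2$. Let $X$ be the double mapping cylinder of $W\leftarrow M'\to X_1$, and let $f$ be the composite $M\to W\to X$. The inclusion $X_1\to X$ is a homology isomorphism. It therefore suffices to prove the assertions for the inclusion $M'\to X_1$.

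Property (X2) is clear, and (X1) follows from the Mayer--Vietoris sequence. That sequence also gives
\[
H^1(M';\Q_p/\Z_p)=H^1(X_1;\Q_p/\Z_p)\oplus H^1(X_2;\Q_p/\Z_p).
\]
Under $x\mapsto\lambda(x,\cdot)$ the left side is $H$, and $\lambda$ becomes $\pm\langle a\cup\beta b,[M']\rangle$, where $\beta$ is the Bockstein. Since $M'$ bounds each $X_i$, the summands correspond to complementary isotropic subgroups $L,L'$. Counting orders gives $L=L^\perp$, so the first summand is the annihilator of $L$. Also $L'\cong\Hom(L,\Q/\Z)\cong L$, so both are isomorphic to $P$. Passing to elements of order $p$ gives (X3).
\end{proof}

We call any map satisfying (X1)--(X3) a \emph{side} of $M$, and we identify $H^1(X;\F_p)$ with $A$. Note that $\dim A=n$, and that triple cup products vanish on $A$ by (X2). Put
\[
A_q=\{\chi\in A:\chi(H[q/p])=0\}.
\]

\begin{lemma}\label{detect}
We have $\dim A_q=\#\{i:m_i\ge q\}$. Suppose that $g\in H[q]$ and that $\lambda(g,g)\in\Q/\Z$ is not a multiple of $2p/q$. Then some element of $A_q$ is nonzero on $g$.
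\end{lemma}

\begin{proof}
The space $A_q$ is the dual of $L'/(pL'+L'[q/p])$, which gives its dimension. Write $g=l+l'$ with $l\in L$ and $l'\in L'$, so that $ql=0$. If $A_q$ kills $g$, then $l'\in pL'+L'[q/p]$. Hence $(q/p)\lambda(l,l')=0$, and $\lambda(g,g)=2\lambda(l,l')$ is a multiple of $2p/q$.
\end{proof}

Let $\zeta$ be a primitive $p$th root of unity, and put
\[
\cO=\Z_p[\zeta],\qquad K=\Q_p(\zeta),\qquad \varpi=\zeta-1 .
\]
The ring $\cO$ is a discrete valuation ring with residue field $\F_p$. Normalize its valuation by $v(\varpi)=1$. The involution $\bar\zeta=\zeta^{-1}$ preserves $v$ and is trivial on the residue field. For $p=2$ we simply have $\cO=\Z_2$ and $\zeta=-1$.

A character $\chi\in H^1(Y;\F_p)$ turns each $\cO$-module into a local system on $Y$, with $g\in\pi_1Y$ acting by $\zeta^{\chi(g)}$. We write $H^*_\chi$ for the resulting cohomology. The local system $\cO/\varpi=\F_p$ is trivial. Define
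\[
Z_q(Y,\chi)=\operatorname{im}\bigl(H^1_\chi(Y;\cO/q)\to H^1(Y;\F_p)\bigr).
\]
For a side of $M$ and $\chi\in A$, we have $Z_q(X,\chi)\subset A\cap Z_q(M,\chi)$.

\begin{lemma}\label{lift}
For every side of $M$ and every $\chi\in A$,
\[
\dim Z_q(X,\chi)+\dim\bigl(A\cap Z_q(M,\chi)\bigr)\ \ge\ \dim Z_q(M,\chi).
\]
In particular $\dim(A\cap Z_q(M,\chi))\ge\frac12\dim Z_q(M,\chi)$. If equality holds in this last inequality, then $Z_q(X,\chi)=A\cap Z_q(M,\chi)$.
\end{lemma}

\begin{proof}
Put $R_i=\cO/\varpi^i$ and $j=v(q)$, so that $R_j=\cO/q$. Let $\iota\colon\F_p\to R_j$ be multiplication by $\varpi^{j-1}$. For $Y=X$ or $M$, write $Z(Y)=Z_q(Y,\chi)$ and
\[
B(Y)=\ker\bigl(\iota\colon H^2(Y;\F_p)\to H^2_\chi(Y;R_j)\bigr).
\]
Let $h^d_i$ be the length of $H^d_\chi(X;R_i)$, which is finite for $d\le1$. The long exact sequences of $0\to R_{j-1}\to R_j\to\F_p\to0$ and $0\to\F_p\to R_j\to R_{j-1}\to0$ give
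\begin{align*}
h^0_{j-1}-h^0_j+h^0_1-h^1_{j-1}+h^1_j-\dim Z(X)&=0,\\
h^0_1-h^0_j+h^0_{j-1}-h^1_1+h^1_j-h^1_{j-1}+\dim B(X)&=0.
\end{align*}
Subtracting, we get $\dim Z(X)+\dim B(X)=h^1_1=n$.

Consider the perfect cup product pairing $H^2(M;\F_p)\times V\to\F_p$. If $c\in B(M)$ and $u\in H^1_\chi(M;R_j)$ reduces to $b$, then
\[
\iota\langle c\cup b,[M]\rangle=\langle\iota c\cup\bar u,[M]\rangle=0 .
\]
So $B(M)$ annihilates $Z(M)$. By (X2), $f^*H^2(X;\F_p)$ annihilates $A$. By (X1), $B(X)$ therefore injects into the annihilator of $A+Z(M)$. Hence
\[
n-\dim Z(X)\le 2n-\dim(A+Z(M))=n-\dim Z(M)+\dim(A\cap Z(M)).\qedhere
\]
\end{proof}

\section{Twisted self-linking and surgery}

Let $U(M,\chi)$ be the torsion submodule of $H^2_\chi(M;\cO)$. For $u\in H^1_\chi(M;\cO/q)$, let $\beta u\in U(M,\chi)$ be its image under the Bockstein of $0\to\cO\xrightarrow{q}\cO\to\cO/q\to0$. Define
\[
\ell_M(u)=\tfrac1q\langle u\cup\overline{\beta u},[M]\rangle\in K/\cO .
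\]
The cup product uses the invariant coefficient pairing $(a,b)\mapsto a\bar b$. Thus $\ell_M(u)$ is the self-linking of $\beta u$ under the twisted linking form on $U(M,\chi)$, which is nonsingular by Poincar\'e duality. We need three immediate consequences.
\begin{enumerate}
\item[(L1)] If $u$ is pulled back from a side, then $\ell_M(u)=0$, by (X2).
\item[(L2)] Any integer that kills $U(M,\chi)$ kills $\ell_M(u)$.
\item[(L3)] If $p=2$ and $U(M,\chi)\cong\Z/2$, then either $\ell_M(u)=\frac12$ or $u$ lifts to $H^1_\chi(M;\cO)$.
\end{enumerate}

For odd $p$, let $\delta$ be a positive integer that is a quadratic nonresidue modulo $p$. For $p=2$, let $\delta=-3$. Put
\[
Q(a_1,a_2)=a_1\bar a_1-\delta a_2\bar a_2 .
\]
If $a_1,a_2\in\cO$ and at least one is a unit, then
\begin{equation}\label{aniso}
v(Q(a_1,a_2))\in\{0,2\}.
\end{equation}
For odd $p$ this follows by reducing modulo $\varpi$. For $p=2$, the number $a_1^2+3a_2^2$ is odd or congruent to $4$ modulo $8$. By scaling, every nonzero value of $Q$ has even valuation.

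Let $M_0$ have type $G$, and put $e=|H_1(M_0)|=|G|^2$. Let $\eta_1,\eta_2\subset M_0$ be disjoint null-homologous knots with linking number zero, and let $E$ be their exterior. Denote the meridians by $\mu_s$, and the preferred longitudes again by $\eta_s$, with the usual orientation convention. Define $M_r$ by filling $E$ along the slopes
\[
\mu_s+r_s\eta_s,\qquad r_1=r,\quad r_2=-\delta r .
\]

\begin{lemma}\label{surgery}
\begin{enumerate}
\item[(a)] $H_1(M_r)=H_1(M_0)$, and this identification preserves the linking form and all triple cup products.
\item[(b)] If $e^{2j}\mid r$, the conclusion of Theorem~\ref{noncyclic}(c) holds.
\item[(c)] If $q\mid r$, then $H^1_\chi(M_r;\cO/q)=H^1_\chi(M_0;\cO/q)$ inside $H^1_\chi(E;\cO/q)$, for every $\chi\in V$. In particular $Z_q(M_r,\chi)=Z_q(M_0,\chi)$. Moreover,
\begin{equation}\label{formula}
\ell_{M_r}(u)=\ell_{M_0}(u)\pm\frac r{q^2}\,Q\bigl(u(\eta_1),u(\eta_2)\bigr)\quad\text{in }K/\cO .
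\end{equation}
Here $u$ is represented by a crossed homomorphism, and the values $u(\eta_s)$ are lifted arbitrarily to $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r>0$. Let $\rho\colon\pi_1E\to\Gamma$ be a homomorphism with $\rho(\eta_s)^r=1$ for $s=1,2$. Then $\rho$ extends over $M_0$ if and only if it extends over $M_r$. If it does, map the union of $E$ and all four filling solid tori to $B\Gamma$. This gives
\begin{equation}\label{bordism}
\rho_*[M_r]-\rho_*[M_0]=\rho_*[\Lambda_1]+\rho_*[\Lambda_2]\quad\text{in }H_3(\Gamma),
\end{equation}
where $\Lambda_s$ is the union of the new and old solid tori at $\eta_s$. It is a lens space $\pm L(r_s,1)$ whose fundamental group is generated by $\eta_s$. A character of $\Lambda_s$ with value $a\in\Q/\Z$ on $\eta_s$ has self-linking $\pm r_sa^2$, with a sign independent of $s$.

(a) The longitudes $\eta_s$ are null-homologous in $E$, so the first homology groups agree. For $\Gamma=H_1(M_0)$ the right side of \eqref{bordism} vanishes. Linking numbers of characters and triple cup products are evaluations of cohomology classes of $\Gamma$ on the fundamental class, so they agree as well.

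(b) Both nilpotent quotients have exponent dividing $e^j$, since $e$ kills each $\gamma_i/\gamma_{i+1}$. By the first paragraph, each of the two quotient maps from $\pi_1E$ factors through the other. They are therefore the same quotient $\Gamma$. The class $\rho_*[\Lambda_s]$ factors through the map $H_3(\Z/r_s)\to H_3(\Z/e^j)$ induced by reduction. On standard generators this map is multiplication by $\pm r_s/e^j$, so it is zero.

(c) Take $\Gamma=(\cO/q)\rtimes\F_p$. Crossed homomorphisms correspond to homomorphisms to $\Gamma$ that lift $\chi$. Since $\chi(\eta_s)=0$ and $q\mid r$, each of these satisfies $\rho(\eta_s)^r=1$. This proves the first assertion.

The number $\ell(u)$ is the evaluation of a fixed class in $H^3(\Gamma;K/\cO)$, so \eqref{bordism} applies to it. On $\Lambda_s$ the character $\chi$ is trivial, and the twisted linking form is the sesquilinear extension of the ordinary one. So $\Lambda_s$ contributes $\pm r_s\,u(\eta_s)\overline{u(\eta_s)}/q^2$.
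\end{proof}

\section{Building blocks}

Let $\Der_\chi(Y;C)$ be the module of crossed homomorphisms from $\pi_1Y$ to an $\cO$-module $C$. Then $Z_q(Y,\chi)$ is the image of $\Der_\chi(Y;\cO/q)$ in $H^1(Y;\F_p)$, and
\[
U(Y,\chi)\cong\operatorname{coker}\bigl(\Der_\chi(Y;K)\to\Der_\chi(Y;K/\cO)\bigr).
\]
A crossed homomorphism on a free product can be chosen independently on each factor. Hence \emph{$Z_q$ and $U$ are additive under connected sum}.

Call $(Y,\chi)$ \emph{free} if $U(Y,\chi)=0$ and $Z_q(Y,\chi)=H^1(Y;\F_p)$ for all $q$. Two cases are immediate.
\begin{enumerate}
\item[(B1)] Let $Y$ be a rational homology sphere, let $\chi=0$, and suppose the $p$-part of $H_1(Y)$ has exponent $m<q$. Then $Z_q(Y,0)=0$ and $mU(Y,0)=0$, because $\Der_0(Y;C)=\Hom(H_1(Y),C)$.
\item[(B2)] Let $Y$ be a lens space of $p$-power order $m$, and let $\chi\ne0$. Then $(Y,\chi)$ is free. Indeed $1+\zeta+\dots+\zeta^{m-1}=0$, so $\Der_\chi(Y;C)=C$.
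\end{enumerate}

We use three standard facts about smooth embeddings in $S^4$. Embeddability is preserved by connected sum. For odd $m$, the manifold $L(m,1)\#{-L(m,1)}$ embeds \cite{Z}. Finally, $0$-surgery on a two-component link with unknotted components embeds: perform the surgeries ambiently, using slice discs in opposite hemispheres (compare \cite{GL}). In particular, $0$-surgery on the $(2,2m)$ torus link gives an embedded manifold $T_m$ of type $\Z/m$.

The prime $2$ needs two more blocks.

\begin{lemma}\label{Nm}
Let $p=2$, and let $m\ge4$ be a power of $2$. There is a manifold $N_m$ that embeds smoothly in $S^4$ and has the following properties. The group $H_1(N_m)\cong(\Z/m)^2$ has a basis $x,y$ with $\lambda(x,x)=\lambda(y,y)=0$ and $\lambda(x,y)=\pm1/m$. The pair $(N_m,\chi)$ is free whenever $\chi(x+y)=1$.
\end{lemma}

\begin{proof}
Put $c=m-1$ and $\alpha=2(c^2-1)$. Let $N_m$ be $0$-surgery on the two-bridge link $\mathfrak b(\alpha,c)$. Its components are unknotted, so $N_m$ embeds. For $0<i<\alpha$ put $\epsilon_i=(-1)^{\lfloor ic/\alpha\rfloor}$. Schubert's normal form \cite[Ch.~12]{BZ} shows that the link group is generated by meridians $x,y$, subject to $[x,w]=[y,w']=1$, where
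\[
w=y^{\epsilon_1}x^{\epsilon_2}\cdots y^{\epsilon_{\alpha-1}},\qquad
w'=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{\alpha-1}}
\]
are longitudes. Let $S_a$ be the sum of the $\epsilon_i$ with $i\equiv a\pmod4$, and put $\sigma=S_0+S_2$. This is a sum of $\alpha/2-1$ signs, so it is odd. The linking number is $\pm(S_1+S_3)$, and
\[
\pi_1N_m=\langle x,y\mid w=x^\sigma,\ w'=y^\sigma\rangle .
\]

We claim that $S_1=S_3=m/2$ and $S_2=0$. The symmetry $\epsilon_{\alpha-i}=\epsilon_i$ gives $S_1=S_3$, and reduces the other sums to the range $i<\alpha/2$. In that range $\lfloor ic/\alpha\rfloor=\lfloor i/2c\rfloor$, because $0<ic/\alpha-i/2c<1/2c$.

Let $d=(c-1)/2$, which is odd. Write $i=2h+1$ or $i=2h$ with $0\le h<cd+d$, so that $\epsilon_i=(-1)^{\lfloor h/c\rfloor}$. The values of $h$ form $d$ blocks of length $c$ with alternating signs, followed by a negative block of length $d$. Summing over all $h$ gives $(S_1+S_3)/2=c-d=m/2$. Summing over odd $h$ gives
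\[
\frac{S_2}2=\frac{d+1}2\,d-\frac{d-1}2\,(d+1)-\frac{d+1}2=0 .
\]
This proves the claim, and with it the assertions about $H_1$ and $\lambda$.

In the group $D_\infty=\langle x,y\mid x^2=1,\ xyx=y^{-1}\rangle$ we now have $w=y^{S_1-S_3}x=x^\sigma$ and $w'=y^{S_0-S_2}=y^\sigma$. So $\pi_1N_m$ maps onto $D_\infty$. Suppose $\chi(x)=1$ and $\chi(y)=0$. For any $a,b\in C$, the affine maps $x\colon t\mapsto a-t$ and $y\colon t\mapsto t+b$ satisfy the relations of $D_\infty$. Thus $\Der_\chi(N_m;C)=C^2$ for all $C$, and $(N_m,\chi)$ is free. The other character is handled by exchanging $x$ and $y$.
\end{proof}

For $k\ge1$, let $Y_k$ be the Seifert manifold over $S^2$ with $2k+1$ exceptional fibres of multiplicity $2$ and Euler number $\pm\frac12$. It is $S^2(k+1;2,\dots,2)$ in the notation of Issa and McCoy, who prove that it embeds smoothly in $S^4$ \cite[Theorem~1.1, with $a=2$]{IM}. Its fundamental group is
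\[
\langle x_0,\dots,x_{2k},h\mid h\text{ central},\ x_i^2=h^{(-1)^i},\ x_0\cdots x_{2k}=1\rangle .
\]
Abelianizing gives $h=0$ and $H_1(Y_k)\cong(\Z/2)^{2k}$. Evaluation on the $x_i$ identifies $H^1(Y_k;\F_2)$ with the vectors of even weight in $\F_2^{2k+1}$.

\begin{lemma}\label{Yk}
Let $p=2$.
\begin{enumerate}
\item[(a)] If $\chi$ has weight $2k$, then $U(Y_k,\chi)\cong\Z/2$.
\item[(b)] Suppose all triple cup products vanish on a $k$-dimensional subspace $A'\subset H^1(Y_k;\F_2)$. Then $A'$ is spanned by $k$ vectors of weight two with disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $o$ be the index with $\chi(x_o)=0$, and let $u$ be a crossed homomorphism. For $i\ne o$ we have $u(x_i^2)=0$, so $u(h)=0$. The remaining conditions are $2u(x_o)=0$ and one relation $\sum\pm u(x_i)=0$. Therefore $\Der_\chi(Y_k;C)\cong C^{2k-1}\oplus C[2]$, naturally in $C$, which gives (a).

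(b) The manifold $Y_k$ is the union of $F\times S^1$, for a planar surface $F$, and $2k+1$ solid tori. Since $h$ is null-homologous, the map $Y_k\to K(H_1(Y_k),1)$ extends over $F\times D^2$. The union of the $i$th solid torus with $\partial_iF\times D^2$ is a copy of $\mathbb{RP}^3$ with generator $x_i$. The image of $[Y_k]$ is the sum of the classes of these copies. Hence
\[
\langle a\cup b\cup c,[Y_k]\rangle=\textstyle\sum_i a_ib_ic_i .
\]

Let $D$ be the orthogonal complement of $A'$ in $\F_2^{2k+1}$. It has dimension $k+1$. It contains $A'$ (take $a=b$) and the all-ones vector $\mathbf 1\notin A'$, so $D=A'\oplus\langle\mathbf1\rangle$. By hypothesis, it also contains the coordinatewise product of any two elements of $A'$. So $D$ is a unital subalgebra. It therefore consists of the vectors that are constant on the blocks of some partition into $k+1$ blocks, and $A'$ is its even-weight part.

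If two blocks had odd size, the indicator of their union would lie in $A'$ and would not be orthogonal to the indicator of either block. So at least $k$ blocks have even size. The partition must then consist of $k$ pairs and a singleton.
\end{proof}

\section{Proof of Theorem~\ref{noncyclic}}

Assume $n\ge2$. We first choose $M_0$ and show that every side of $M_r$ carries a character of a special kind. We choose the knots afterwards.

\begin{proposition}\label{model}
There exist a manifold $M_0$ of type $G$ smoothly embedded in $S^4$, a set $\Omega\subset V\setminus\{0\}$ of pairwise non-proportional characters, and elements $g_1^\chi,g_2^\chi\in\ker\chi\subset H$ for each $\chi\in\Omega$, with the following property.

Form $M_r$ using any knots $\eta_1,\eta_2$ as in Lemma~\ref{surgery}, and let $q\mid r$ with $q>m_1$. For every side $M_r\to X$ there are $\chi\in\Omega\cap A$ and $b\in A$ such that $(b(g_1^\chi),b(g_2^\chi))\neq(0,0)$ and one of the following holds:
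\begin{enumerate}
\item[(I)] $b\in Z_q(X,\chi)$ and $e\,U(M_0,\chi)=0$;
\item[(II)] $p=2$ and $U(M_0,\chi)\cong\Z/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The part of $G$ of order prime to $p$ is realized by summands $T_m$ with $p\nmid m$. These contribute nothing to $V$, $Z_q$ or $U$, so we may assume $G=P$. By Lemma~\ref{surgery}, the linking form, the triple cup products and the spaces $Z_q$ of $M_r$ are those of $M_0$.

\medskip\noindent\emph{Case 1: $p$ is odd.}
Let $M_0=\#_{i=1}^n\bigl(L(m_i,1)\#{-L(m_i,1)}\bigr)$. Let $x_1,\dots,x_{2n}$ generate the first homology groups of the summands, and use them as coordinates on $V$. Let $\Omega$ consist of the characters of full support with $\chi(x_1)=1$. Put $g_s^\chi=x_{s+1}-\chi(x_{s+1})x_1$, with the coefficient lifted to $\Z$.

By (B1) and (B2), for every $\psi\in V$,
\[
Z_q(M_r,\psi)=\{b\in V:\supp b\subset\supp\psi\}.
\]
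Take a basis $\psi_1,\dots,\psi_n$ of $A$ in reduced row echelon form. An element of $A$ supported in $\supp\psi_i$ vanishes at all the other pivots, so it is a multiple of $\psi_i$. Lemma~\ref{lift} then gives $|\supp\psi_i|\le2$. By Lemma~\ref{detect}, applied to each $x_i$ and its order, no coordinate vanishes identically on $A$. So the supports of the $\psi_i$ partition the $2n$ coordinates into pairs.

A multiple $\chi$ of $\sum\psi_i$ now lies in $\Omega$. The pair $(M_0,\chi)$ is free, so $U(M_0,\chi)=0$, and Lemma~\ref{lift} gives $Z_q(X,\chi)=A$. The indices $1,2,3$ meet at least two of the pairs, so $A$ has rank at least two on $x_1,x_2,x_3$. Hence $A$ cannot kill both $g_1^\chi$ and $g_2^\chi$. This gives $b$, and (I) holds.

\medskip\noindent\emph{Case 2: $p=2$ and $m_2\ge4$.}
Put $m=m_2$, and let $k\ge2$ be the number of indices $i$ with $m_i\ge m$. Let
\[
M_0=N_{m_1}\#\cdots\#N_{m_k}\#T_{m_{k+1}}\#\cdots\#T_{m_n}.
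\]
Let $x_i,y_i$ be the basis of $H_1(N_{m_i})$, and put $z_i=x_i+y_i$. Then $\lambda(z_i,z_i)=\pm2/m_i$. Let $V'\subset V$ be the $2k$-dimensional space of characters supported on the first $k$ summands, and put
\[
\Omega=\{\chi\in V':\chi(z_1)=\dots=\chi(z_k)=1\}.
\]
If $m_1>m$, put $g=z_1+z_2$. If $m_1=m$, let $g$ be whichever of $x_1+z_2$ and $y_1+z_2$ lies in $\ker\chi$. Set $g^\chi_1=g^\chi_2=g$.

We have $A\cap V'=A_m$, which has dimension $k$. Consider the $z_i$ of order $m$. A sum of an odd number of them has self-linking an odd multiple of $2/m$, so by Lemma~\ref{detect} it is not killed by $A_m$. By linear algebra, some $\chi\in A_m$ takes the value $1$ on all these $z_i$.

If $m_1=m$, then $\chi\in\Omega$. Since $\lambda(g,g)=\pm2/m$, Lemma~\ref{detect} gives $b\in A_m$ with $b(g)=1$. If $m_1>m$, that lemma gives $b\in A_{m_1}\subset A_m$ with $b(z_1)=1$. This $b$ is supported on the first summand, so $b(g)=1$. Adding $b$ to $\chi$ if necessary, we again get $\chi\in\Omega$.

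By Lemma~\ref{Nm} and (B1), $Z_q(M_r,\chi)=V'$ and $eU(M_0,\chi)=0$. The equality case of Lemma~\ref{lift} gives $Z_q(X,\chi)=A_m$. So (I) holds.

\medskip\noindent\emph{Case 3: $p=2$ and $m_2=2$.}
Let $k$ be the number of indices $i$ with $m_i=2$. If $m_1=2$, let $M_0=Y_k$; here $k\ge2$. Otherwise let $M_0=Y_k\#N_{m_1}$, and put $z=x+y\in H_1(N_{m_1})$. Let $\Omega$ consist of the characters that have weight $2k$ on $Y_k$ and, if $m_1>2$, satisfy $\chi(z)=1$. By Lemmas~\ref{Nm} and~\ref{Yk}(a), every $\chi\in\Omega$ satisfies (II).

If $m_1=2$, choose distinct indices $i_0,i_1,i_2$ in the support of $\chi$, and put $g_s^\chi=x_{i_0}+x_{i_s}$. If $m_1>2$, choose $i$ with $\chi(x_i)=1$, and put $g_1^\chi=g_2^\chi=z+x_i$.

Let $A'$ be the projection of $A$ to $H^1(Y_k;\F_2)$. The kernel of this projection is $A_4$, so $\dim A'=k$. Mod $2$ triple cup products vanish on $N_{m_1}$, because its $H^1$ is two-dimensional and every class lifts to $\Z/4$, hence has square zero. So triple cup products vanish on $A'$. By Lemma~\ref{Yk}(b), $A'$ is spanned by the indicators of $k$ disjoint pairs. Lift their sum to $\chi\in A$.

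If $m_1=2$, then $\chi\in\Omega$, and we take $b$ to be the indicator of the pair containing $i_0$. If $m_1>2$, Lemma~\ref{detect} gives $b\in A_{m_1}$ with $b(z)=1$. This $b$ vanishes on $Y_k$. Adding it to $\chi$ if necessary gives $\chi\in\Omega$, and $b(g_1^\chi)=1$.
\end{proof}

\paragraph{Choice of the knots.}
Represent each $g_s^\chi$ by an element of $\pi_1M_0$, denoted by the same symbol. Lift each $h\in H_1(M_0)$ to $\tilde h\in\pi_1M_0$. For $s=1,2$ put
\[
\eta_s=\prod_{\chi\in\Omega}\ \prod_{\substack{h\in H_1(M_0)\\ \chi(h)=0}}\tilde h\,(g_s^\chi)^e\,\tilde h^{-1},
\]
with the factors in any order. Each factor lies in the commutator subgroup. Represent $\eta_1,\eta_2$ by disjoint knots, and make their linking number zero by crossing changes.

For $\chi,\psi\in\Omega$, the sum $\sum_{\chi(h)=0}\zeta^{\psi(h)}$ equals $e/p$ if $\psi=\chi$. Otherwise it equals $0$, because $\psi$ is then nontrivial on $\ker\chi$. A crossed homomorphism $u$ twisted by $\psi$ is additive on $\ker\psi$, and satisfies $u(\tilde hg\tilde h^{-1})=\zeta^{\psi(h)}u(g)$ for $g\in\ker\psi$. It follows that
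\begin{equation}\label{eta}
u(\eta_s)=\frac{e^2}p\,u(g_s^\psi)\qquad(\psi\in\Omega).
\end{equation}

Define $M_r$ using these knots. Everything in Theorem~\ref{noncyclic} except (b) now follows from Lemma~\ref{surgery} and Proposition~\ref{model}.

\paragraph{Proof of (b).}
Let $r$ be a positive square divisible by $e^6=|G|^{12}$, and let $q$ be the largest power of $p$ dividing $r$. Suppose $M_r$ is not $p$-obstructed. By Lemma~\ref{side} it has a side $f\colon M_r\to X$. Take $\chi$ and $b$ from Proposition~\ref{model}. We pull classes back along $f$, and then regard them as classes on $M_0$ by Lemma~\ref{surgery}(c).

\medskip\noindent\emph{Step 1: $b$ lifts to $H^1_\chi(X;\cO/q)$.}
In case (I) this is given, so assume (II). We use induction, starting from $b\in H^1_\chi(X;\cO/2)$. Suppose $u\in H^1_\chi(X;\cO/2^i)$ lifts $b$, and $2^i<q$. By (L1) and \eqref{formula},
\[
\ell_{M_0}(u)=\pm\frac r{4^i}\,Q\bigl(u(\eta_1),u(\eta_2)\bigr)\pmod{\Z_2}.
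\]
Since $r$ is a square, the right side is zero or has even valuation. It is therefore not congruent to $\frac12$. By (L3), $u$ lifts to $H^1_\chi(M_0;\cO)$, and hence to
\[
H^1_\chi(M_0;\cO/2^{i+1})=H^1_\chi(M_r;\cO/2^{i+1}).
\]
The obstruction to lifting $u$ to $H^1_\chi(X;\cO/2^{i+1})$ lies in $H^2(X;\F_2)$. We have just shown that it pulls back to zero on $M_r$. By (X1) it is zero, which completes the induction.

\medskip\noindent\emph{Step 2: the lift has nonzero self-linking.}
Let $u\in H^1_\chi(X;\cO/q)$ lift $b$, and lift the values $u(g_s^\chi)$ to $a_s\in\cO$. Since $a_s\equiv b(g_s^\chi)\pmod\varpi$, one of $a_1,a_2$ is a unit. In both cases (I) and (II), $e$ kills $U(M_0,\chi)$. So (L2), \eqref{formula} and \eqref{eta} give
\[
e\,\ell_{M_r}(u)=\pm\frac{e^5\,r}{p^2q^2}\,Q(a_1,a_2)\pmod{\cO}.
\]
By \eqref{aniso}, the right side has valuation at most
\[
5v(e)-v(q)-2v(p)+2\ \le\ -v(e)\ <\ 0 .
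\]
Thus $\ell_{M_r}(u)\ne0$, contradicting (L1). \qed

\begin{example}\label{example}
Let $p$ be odd. Let $M$ be the connected sum of $(p,\,-p/\delta,\,1/p^2)$-surgery on the Borromean rings with the $(-p)$-surgery and the $(p/\delta)$-surgery on the unknot. Then $M$ has $H_1\cong(\Z/p)^4$, a hyperbolic linking form, and vanishing triple cup products. We show that it is $p$-obstructed.

The manifold $M$ is obtained from a sum $M_0$ of four lens spaces by surgery on the single knot $\eta=[x_1,x_2]$, with $r=q=p^2$. Suppose it has a side. By the argument of Case~1, $A$ is spanned by two vectors supported on complementary pairs. These vectors are linking duals of elements of $L$, and $\lambda$ is anisotropic on $\langle x_1,x_2\rangle$. So $\{1,2\}$ is not one of the pairs.

Choose $\chi\in A$ of full support, and $b\in A$ with $b(x_1)=0\ne b(x_2)$. As in Case~1, $U(M_0,\chi)=0$ and $b$ lifts to some $u\in H^1_\chi(X;\cO/p^2)$. The element
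\[
u(\eta)=(1-\zeta^{\chi(x_2)})\,u(x_1)+(\zeta^{\chi(x_1)}-1)\,u(x_2)
\]
has valuation $1$. So $\ell_M(u)=\pm u(\eta)\overline{u(\eta)}/p^2$ has valuation $2-2(p-1)<0$, contradicting (L1).
\end{example}

\section{Proof of Theorems~\ref{cyclic} and~\ref{main}}

Let $M$ have type $\Z/m$. Choose generators of $H_1(M)$ with linking matrix
$\left(\begin{smallmatrix}0&1/m\\1/m&0\end{smallmatrix}\right)$ modulo $\Z$, and represent them by disjoint framed knots. After crossing changes and changes of framing, we may assume this is their linking matrix over $\Q$.

In the first homology of the exterior, the meridians $\mu_i$ and the framing curves $l_i$ satisfy $ml_1=\mu_2$ and $ml_2=\mu_1$. Hence $l_1,l_2$ generate that group. Filling along $l_1,l_2$ gives an integral homology sphere $S$. Let $J_1,J_2\subset S$ be the cores of the filling. The same relations show that $\mu_i$ is the preferred longitude of $J_i$. So $M$ is $0$-surgery on $J_1\cup J_2$.

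Let $S'=S\#(-S)\#(-S)\#S$, with $J_1\cup J_2$ in the first summand. Form $J_1'=J_1\#(-J_1)$ using the reversed mirror copy of $J_1$ in the second summand. Form $J_2'=J_2\#(-J_2)$ in the same way, using the third summand. Let $M'$ be $0$-surgery on $J_1'\cup J_2'$.

Let $(S^\circ,J_1^\circ)$ be $(S,J_1)$ with a trivial ball--arc pair removed. Then $(S^\circ,J_1^\circ)\times I$ is a smooth homology ball containing a slice disc for $J_1\#(-J_1)$. The third and fourth summands bound another copy of $S^\circ\times I$. The boundary connected sum is a homology ball $B_1$ with boundary $S'$, in which $J_1'$ bounds a smooth disc $D_1$. Pairing the first summand with the third, and the second with the fourth, gives in the same way a homology ball $B_2$ in which $J_2'$ bounds a disc $D_2$.

A slice disc in a homology ball induces the zero framing. Therefore
\[
M'=\partial\bigl((B_1\setminus\nu D_1)\cup\nu D_2\bigr)\ \subset\ B_1\cup_{S'}-B_2,
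\]
and the right side is a smooth integral homology $4$-sphere.

The manifold $M'$ is obtained from $M\#S$ by replacing two solid tori, which are neighbourhoods of meridians of $J_1$ and $J_2$, by exteriors of knots in homology spheres. In each case the preferred longitude takes the place of the meridian of the solid torus. Such an exterior maps to the solid torus by a homology isomorphism that is a homeomorphism on the boundary. Apply these two maps and collapse the summand $S$. By the Mayer--Vietoris sequence, the resulting map $M'\to M$ is a homology isomorphism. This proves Theorem~\ref{cyclic}.

A noncyclic finite abelian group has a noncyclic Sylow subgroup, and a $p$-obstructed manifold is obstructed. So Theorems~\ref{noncyclic} and~\ref{cyclic} together prove Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{cup}}

(a) We recall the definition from \cite[Definition~3.1]{FK}, and use the orientation conventions of \cite{N}. Take a map $i\colon\Sigma\to M$ of a connected surface whose single boundary circle wraps $t$ times around a curve $x$, and whose image misses the curves $y,z$. Define $\Phi,\Psi\in H^1(\Sigma;\Z)=H^1(\Sigma,\partial\Sigma;\Z)$ by $\Phi(\alpha)=C\cdot y$ and $\Psi(\alpha)=C\cdot z$, where $\partial C=t\,i_*\alpha$. Then $\lambda_3(x,y,z)=\frac1t\langle\Phi\cup\Psi,[\Sigma,\partial\Sigma]\rangle$.

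Modulo $t$ we have $\Phi=i^*y^\lambda$ and $\Psi=i^*z^\lambda$. Since $\lambda(x,y)=\lambda(x,z)=0$, the classes $y^\lambda,z^\lambda$ come from $H^1(M,x;\Z/t)$. Naturality for the map of pairs $(\Sigma,\partial\Sigma)\to(M,x)$ therefore gives
\[
\langle\Phi\cup\Psi,[\Sigma,\partial\Sigma]\rangle\equiv\langle y^\lambda\cup z^\lambda,[\bar\Sigma]\rangle\pmod t,
\]
where $\bar\Sigma$ is the mod $t$ cycle carried by $\Sigma$. By the definition of $\lambda$, this cycle is Poincar\'e dual to $x^\lambda$. This proves (a).

\medskip
For (b) and (c) we use Matveev's Borromean surgery \cite{M}, in the following form. Let $B\cup B'$ be the genus three Heegaard splitting of the $3$-torus. Embed $B$ in $M$ so that its core loops represent given classes $g_1,g_2,g_3$, and replace it by $-B'$. The maps from $H_1(\partial B)$ to $H_1(B)$ and $H_1(B')$ have the same kernel, so $H_1(M)$ is unchanged. As in \eqref{bordism}, the fundamental class in $H_3(H_1(M))$ changes by the class of the $3$-torus. Bocksteins vanish on the torus, so the linking form is unchanged. The triple product of $a_1,a_2,a_3$ changes by $\pm\det(a_i(g_j))$.

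We start from a connected sum of type $G$ of manifolds $L(m,1)\#{-L(m,1)}$. Its triple cup products vanish, since $|G|$ is odd.

(b) Suppose $G$ has two generators. Then each annihilator in $H^1(M;\Z/t)$ is a two-generator group of odd order. A skew-symmetric trilinear form vanishes on such a group.

Otherwise some Sylow subgroup $P$ has rank at least three. For $i=1,2,3$, choose $g_i$ of order $m_i$ in the $i$th hyperbolic summand $(\Z/m_i)^2$, with $\lambda(g_i,g_i)=c_i/m_i$. Any value of $c_i$ can be realized, because $p$ is odd. If $m_1,m_2,m_3$ are not all equal, take the $c_i$ to be units modulo $p$, with $-c_ic_j$ a nonresidue whenever $i\neq j$ and $m_i=m_j$. If they are all equal, choose $c_1,c_2$ in this way and put $c_3=0$. Perform one Borromean surgery along $g_1,g_2,g_3$.

Fix a splitting $L\oplus L'$. Let $g=\sum a_ig_i$ with $0\le a_i<p$, not all zero, and let $q$ be its order. Then $q\lambda(g,g)\not\equiv0\pmod p$, unless $c_3=0$ and $g$ is a multiple of $g_3$. The proof of Lemma~\ref{detect} uses only the splitting, so apart from this exception both mod $p$ annihilators are nonzero on $g$. The two annihilators span $V$, so at least one of them is also nonzero on $g_3$. That one maps onto $\F_p^3$ under evaluation at $g_1,g_2,g_3$. The triple cup product $\pm\det(a_i(g_j))$ is therefore nonzero on it.

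(c) Repeated Borromean surgery realizes every alternating trilinear form on $V=\F_p^{12}$. A uniformly random such form vanishes on a given six-dimensional subspace with probability $p^{-20}$. The number of Lagrangians of the split form in dimension twelve is $2\prod_{i=1}^5(p^i+1)$, which is less than $4p^{15}<p^{20}$. So some form vanishes on the linking dual of no Lagrangian, and (a) completes the proof. \qed

\end{document}
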